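\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\isoto}{\xrightarrow{\;\sim\;}}
\newcommand{\ovl}{\overline}

\title[Equivariant sheaves on complete symmetric varieties]
{A short proof of formality for equivariant sheaves on complete
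  symmetric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $X$ be a smooth complete symmetric variety under a complex
  semi-simple adjoint group $G$. Guillermou proved that the
  constructible $G$-equivariant derived category of $X$ is a category
  of dg-modules over the extension algebra $\E$ of the irreducible
  equivariant intersection cohomology complexes, taken with zero
  differential. We give a short proof. An element of $\E$ is
  determined by its restrictions to the orbits of a maximal compact
  subgroup, and these restrictions form an ordinary morphism of
  sheaves. This makes $\E$ act by chain maps on a resolution of the
  intersection cohomology complexes. The equivalence is the tensor
  product with this resolution. No theory of weights is used.
\end{abstract}
\maketitle

\section{Introduction}
This note contains a short proof of the main theorem of
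Guillermou's paper~\cite{G05}. We fix a complex semi-simple adjoint
group $G$ with an involution $\sigma$, and a smooth complete symmetric
variety $X$ in the sense of~\cite{DP85}. Thus $X$ is a smooth
equivariant compactification of $G/G^\sigma$ which dominates the
canonical one of~\cite{DP83}; it need not be projective. We work with
the transcendental topology and with sheaves of $\C$-vector spaces.

Let $\D^b_{G,c}(X)$ be the bounded constructible equivariant derived
category of~\cite{BL94}. There are finitely many pairs
$\alpha=(\cO,N)$ formed by a $G$-orbit and an irreducible equivariant
local system on it. Each pair has an intersection cohomology complex
$L_\alpha$, which we normalise by $L_\alpha|_\cO=N$. We put
$$
\textstyle L=\bigoplus_\alpha L_\alpha,\qquad \E=\Ext^\cdot(L,L),\qquad
\E_\alpha=\Ext^\cdot(L,L_\alpha),
$$
the extensions being taken in $\D^b_{G,c}(X)$. With the zero
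differential, $\E$ is a dg-algebra and the $\E_\alpha$ are right
dg-modules. They generate a triangulated subcategory
$\D_\E\langle\E_\alpha\rangle$ of the derived category $\D_\E$ of such
modules.

\begin{theorem}[Guillermou]\label{thm}
  There is an equivalence of triangulated categories
  $\D_\E\langle\E_\alpha\rangle\simeq\D^b_{G,c}(X)$ under which
  $\E_\alpha$ corresponds to $L_\alpha$.
\end{theorem}

This is a case of a conjecture of Soergel and Lunts (see~\cite{So01},
\cite{L95}). Two methods are in use for such statements. The first was
introduced by Lunts for toric varieties~\cite{L95}. One pushes the
category down to dg-modules over a sheaf of dg-algebras on a finite
space, shows that this sheaf is formal, and then passes from local to
global formality by a vanishing theorem. This is the method
of~\cite{G05}, and of Joshua's work on toroidal group
embeddings~\cite{J20}; see also~\cite{AG26}. The second method deduces
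formality from purity, after lifting the category to $\ell$-adic
sheaves, mixed Hodge modules or motives; see~\cite{BF08}, \cite{PV19},
\cite{Sc11}, \cite{SVW18}.

\medskip

We proceed more directly, by letting $\E$ itself act on a complex
which represents $L$. The $L_\alpha$ are sheaves. We view them on the
Borel construction $Y=E\times_KX$, for a maximal compact subgroup
$K\subset G$. There are three steps.

\smallskip

1) By~\cite{BDP90}, $K$ has a closed fundamental domain $C\subset X$
along which only finitely many stabilisers $K_x$ occur. The algebras
$S(\liek_x^*)^{K_x^0}$ of invariant polynomials then form a graded
sheaf of algebras $\cH$ on $Y$. With the Weil algebra and a bar
construction we build a resolution $\cR$ of the constant sheaf $\C_Y$
which is a dg-module over $\cH$. So the algebra
$A=\bigoplus_n\Hom(L,L\otimes\cH^n)$, made of ordinary morphisms of
sheaves, acts by chain maps on $L\otimes\cR\simeq L$. This gives a
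homomorphism $\varphi:A\to\E$.

\smallskip

2) On a single $K$-orbit, $\varphi$ is the Chern--Weil isomorphism. By
proper base change, for any $u\in\E$ there is a unique $a\in A$ such
that $\varphi(a)$ and $u$ agree on all $K$-orbits.

\smallskip

3) A class of $\E$ which vanishes on all $K$-orbits is zero, because
the equivariant Euler classes of the normal bundles of the $G$-orbits
are not zero divisors. Hence $\varphi$ is bijective, and
$\cdot\otimes_\E(L\otimes\cR)$ is the desired equivalence.

\medskip

Several ingredients are borrowed. The reduction to $K$, the use of the
fundamental domain, and the use of the Weil algebra to treat all
subgroups of $K$ at once (lemma~\ref{lem:weil}) come from~\cite{G05}.
A sheaf of local equivariant cohomology algebras is central
in~\cite{L95} and~\cite{G05}. Step 3 is the argument of Atiyah and
Bott (\cite{AB83}, section~13), which~\cite{BDP90} applies to constant
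coefficients on regular embeddings. What is new here, as far as we
know, is the action of $A$ on $L\otimes\cR$, together with the fact
that injectivity of the restriction to the orbits is enough to
conclude (proposition~\ref{prop:main}). It replaces the systems of
tubes, the multiplicative Gysin maps, the decomposition of the
stabilisers, the study of the faces of $C$ and the final vanishing
theorem of~\cite{G05}. We rely on no result of that paper.

Section~\ref{sec:prelim} collects classical facts. Steps 1 and 2 are
carried out in section~\ref{sec:domain}, for a general compact group
action. Step 3 is in section~\ref{sec:sym}, and
section~\ref{sec:proof} concludes.

\subsubsection*{Notations}
We write $\D(Y)$ for the derived category of sheaves on a space $Y$,
and $\Ext^n(F,F')=\Hom_{\D(Y)}(F,F'[n])$. Brackets
$\langle\,\cdot\,\rangle$ denote the strictly full triangulated
subcategory generated by some objects. Local systems have finite rank,
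and $P^\vee$ is the dual of $P$. For a Lie group $M$, the identity
component is $M^0$ and the Lie algebra is $\liem$. Forms and
polynomials have complex coefficients, and the generators of the
symmetric algebra $S(\liem^*)$ have degree $2$.

\section{Preliminaries}
\label{sec:prelim}
\subsection{Equivariant sheaves and dg-modules}
\label{sec:BL}
Let $K$ be a compact Lie group. We embed it in a unitary group and
take as universal bundle the union $E=\bigcup_kE_k$ of the compact
Stiefel manifolds. We use the following foundational facts
from~\cite{BL94}, in which $Z$ is a locally compact space with an
action of the group considered.
\begin{itemize}
\item[(a)] $\D^b_K(Z)$ is a full triangulated subcategory of
  $\D(E\times_KZ)$. In particular we regard equivariant sheaves on $Z$
  as sheaves on $E\times_KZ$.
\item[(b)] For an equivariant sheaf $F$ on $Z$, the restriction
  $H^n(E\times_KZ;F)\to H^n(E_k\times_KZ;F)$ is bijective as soon as
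  $k$ exceeds a bound depending only on $n$.
\item[(c)] If $K$ is a maximal compact subgroup of a complex linear
  algebraic group $G$, then $\D^b_G(Z)\to\D^b_K(Z)$ is fully faithful
  (because $G/K$ is a Euclidean space). For a Lie group $G$ and a
  closed subgroup $G'$, restriction to the base point is an
  equivalence $\D^b_G(G/G')\simeq\D^b_{G'}(\{pt\})$.
\item[(d)] For a closed subgroup $M\subset K$, let
  $\Omega_{E/M}=\varprojlim_k\Omega_{E_k/M}$ be the de Rham complex.
  Any local system $N$ on $E/M$ has the soft resolution
  $N\otimes\Omega_{E/M}$.
\end{itemize}

Our equivalence will come from the usual d\'evissage
(compare~\cite{K94}).

\begin{lemma}\label{lem:devissage}
  Let $A$ be a graded algebra with zero differential, and $F$ a sheaf
  of left dg-modules over $A$ on a space $Y$. Suppose that, as a
  complex, $F$ is a finite sum $\bigoplus F_\alpha$ whose projectors
  are given by idempotents $e_\alpha\in A^0$. If the induced map
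  $A\to\Ext^\cdot(F,F)$ is bijective, there is an equivalence
  $\D_A\langle e_\alpha A\rangle\simeq\D(Y)\langle F_\alpha\rangle$
  sending $e_\alpha A$ to $F_\alpha$.
\end{lemma}
\begin{proof}
  In the homotopy category $\K_A$ of right dg-modules we have
  $\Hom(e_\alpha A,V)=H^0(V)e_\alpha$. This vanishes for acyclic $V$,
  so $\K_A\langle e_\alpha A\rangle\simeq\D_A\langle e_\alpha
  A\rangle$. The triangulated functor $\K_A\to\D(Y)$, $V\mapsto
  V\otimes_AF$, sends $e_\alpha A$ to $F_\alpha$. On
  $\Hom(e_\alpha A,e_\beta A[n])=e_\beta A^ne_\alpha$ it induces the
  given bijection onto $\Ext^n(F_\alpha,F_\beta)$. By the five lemma it
  is fully faithful on $\K_A\langle e_\alpha A\rangle$. The essential
  image is then stable under cones, hence equal to
  $\D(Y)\langle F_\alpha\rangle$.
\end{proof}

\subsection{Weil algebra and classifying spaces}
We recall Cartan's theorem (\cite{C51}; see also~\cite{GS99},
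chapter~4). Let a compact connected Lie group $M$ operate, with
contractions, on a non-negatively graded commutative dg-algebra $B$.
If $B$ has a connection and $H^\cdot(B)=\C$, then the Chern--Weil
homomorphism from $S(\liem^*)^M$ to the subalgebra of basic elements of
$B$ is a quasi-isomorphism.

Let $W(\liek)=\Lambda(\liek^*)\otimes S(\liek^*)$ be the Weil algebra
of $K$. We fix compatible connections on the $E_k$. They give a
$K$-equivariant morphism of dg-algebras
$\theta:W(\liek)\to\Gamma(E;\Omega_E)$ which commutes with
contractions. For a closed subgroup $M\subset K$, let
$W_M\subset W(\liek)$ be the subalgebra of $M^0$-basic elements and let
$H_M=S(\liem^*)^{M^0}$, with zero differential. On basic elements, the
restriction $W(\liek)\to W(\liem)$ and $\theta$ induce morphisms of
dg-algebras
\begin{equation}\label{eq:weil}
  H_M\xleftarrow{\ \varepsilon\ }W_M\xrightarrow{\ \theta\ }
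  \Gamma(E/M^0;\Omega_{E/M^0}).
\end{equation}
They are equivariant for the finite group $M/M^0$. For $M'\subset M$
they commute with the restriction $H_M\to H_{M'}$, the inclusion
$W_M\subset W_{M'}$ and the pull-back of forms.

\begin{lemma}\label{lem:weil}
  Both maps in~\eqref{eq:weil} are quasi-isomorphisms.
\end{lemma}
\begin{proof}
  An $M$-invariant projection $\liek\to\liem$ is a connection for the
  operation of $M^0$ on $W(\liek)$. Its images are connections on
  $W(\liem)$ and on $\Gamma(E;\Omega_E)$. These three algebras have
  cohomology $\C$. By Cartan's theorem we obtain quasi-isomorphisms
  from $H_M$ to the three terms of~\eqref{eq:weil}, and they commute
  with $\varepsilon$ and $\theta$.
\end{proof}

\subsection{Local systems with finite monodromy}
\begin{lemma}\label{lem:IC}
  Let $D$ be a divisor with simple normal crossings in a complex
  manifold $Z$, and $N$ a local system with finite monodromy on
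  $Z\setminus D$. The intersection cohomology complex $F$ extending
  $N$ is a sheaf. If $i:\Sigma\to Z$ is the inclusion of a stratum of
  the stratification defined by $D$, the natural morphism
  $i^!\C_Z\otimes i^{-1}F\to i^!F$ is an isomorphism.
\end{lemma}
\begin{proof}
  Both statements are local. So we take $Z=\Delta^d\times\Sigma$, with
  $\Delta$ a disc, $\Sigma$ a ball and $D=\{z_1\cdots z_d=0\}$. The
  monodromy group is now finite and abelian. Passing to a summand, we
  may assume $N=N_1\boxtimes\cdots\boxtimes N_d\boxtimes\C_\Sigma$,
  with each $N_s$ of rank $1$. Then
  $F=F_1\boxtimes\cdots\boxtimes F_d\boxtimes\C_\Sigma$. Here
  $F_s=\C_\Delta$ if $N_s$ is trivial, and $F_s=j_!N_s=Rj_*N_s$
  otherwise, $j$ being the inclusion of the punctured disc. If all
  $N_s$ are trivial, then $F=\C_Z$. If not, one factor has zero stalk
  and zero costalk at the origin, so that $i^{-1}F=i^!F=0$.
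\end{proof}

\section{Actions with a fundamental domain}
\label{sec:domain}
In this section $X$ is any space of the following kind.

\begin{assumptions}\label{ass}
  A compact Lie group $K$ acts on a compact Hausdorff space $X$, and
  $C\subset X$ is a closed subset such that:
  \begin{itemize}
  \item[(i)] every $K$-orbit meets $C$ in exactly one point;
  \item[(ii)] the stabilisers $K_x$, for $x\in C$, form a finite set of
    subgroups of $K$.
  \end{itemize}
\end{assumptions}

\begin{proposition}\label{prop:main}
  Under assumptions~\ref{ass}, let $L=\bigoplus L_\alpha$ be a finite
  sum of $K$-equivariant sheaves with finite dimensional stalks. Define
  $\E=\Ext^\cdot(L,L)$ and $\E_\alpha=\Ext^\cdot(L,L_\alpha)$ in
  $\D^b_K(X)$. Suppose that a class of $\E$ is zero whenever its
  restriction to every $K$-orbit is zero. Then there is an equivalence
  $\D_\E\langle\E_\alpha\rangle\simeq\D^b_K(X)\langle L_\alpha\rangle$
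  sending $\E_\alpha$ to $L_\alpha$.
\end{proposition}

We prove this in~\ref{sec:proofmain}. By compactness, $C\to X/K$ is a
homeomorphism. We set $Y=E\times_KX$ and let $\pi:Y\to C$ be the
projection. Its fibres are the classifying spaces
$B_x=\pi^{-1}(x)=E/K_x$.

\subsection{Gluing sheaves given on the fibres}
\label{sec:gluing}
For $x\in C$ we put
$$
U_x=\{y\in C;\ K_y\subset K_x\},\qquad Y_x=\pi^{-1}(U_x).
$$
The set $U_x$ is open in $C$. Indeed its complement is the union of
the fixed point sets of those $K_z$, $z\in C$, which are not contained
in $K_x$, and this union is finite by (ii). Since $K\times C\to X$ is a
quotient map, the equivariant retraction $K\cdot U_x\to K\cdot x$,
$ky\mapsto kx$, is continuous. It induces a retraction
$r_x:Y_x\to B_x$, which on $B_y$ is the projection $E/K_y\to E/K_x$.
For $y\in U_x$ we have $Y_y\subset Y_x$, and $r_x=r_x\circ r_y$ on
$Y_y$.

Suppose we are given a sheaf $F_x$ on each $B_x$ and, for $y\in U_x$,
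pull-back morphisms $(r_x^{-1}F_x)|_{B_y}\to F_y$ which are transitive
and equal to the identity for $y=x$. We define a sheaf $F$ on $Y$. A
section over an open set $O$ is a family $s_x\in F_x(O\cap B_x)$,
$x\in C$, with the following property: any point of any $O\cap B_x$ has
a neighbourhood in $Y_x$ on which all the $s_y$ are the pull-backs of
$s_x$. Then:
\begin{equation}\label{eq:glue}
  F|_{B_x}=F_x,\quad\text{and this identity extends to a morphism }
  \kappa_x:r_x^{-1}F_x\to F|_{Y_x}.
\end{equation}
Indeed, by transitivity, the pull-backs of a section of $F_x$ over
$O'\subset B_x$ form a section of $F$ over $r_x^{-1}(O')$. This defines
$\kappa_x$ and shows that $F|_{B_x}\to F_x$ is surjective. It is
injective because, near a point of $B_x$, a section of $F$ is
determined by $s_x$.

We apply this, degree by degree, to~\eqref{eq:weil}. Let
$q:E/K_x^0\to B_x$ be the covering, with group $\tau_x=K_x/K_x^0$.
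Regarding $H_{K_x}$ and $W_{K_x}$ as constant sheaves on $E/K_x^0$, we
set
$$
\cH_x=(q_*H_{K_x})^{\tau_x},\qquad \cW_x=(q_*W_{K_x})^{\tau_x},\qquad
\Omega_x=(q_*\Omega_{E/K_x^0})^{\tau_x}=\Omega_{B_x}.
$$
The functoriality of~\eqref{eq:weil} in $M$ provides the pull-back
morphisms. We obtain sheaves of dg-algebras on $Y$ and morphisms
$$
\cH\xleftarrow{\ \varepsilon\ }\cW\xrightarrow{\ \theta\ }\Omega .
$$
The sheaf $\cH$ lies in even degrees. By~\eqref{eq:glue} the following
facts can be checked on the fibres $B_x$: we have $\cH^0=\cW^0=\C_Y$,
the map $\varepsilon$ is a quasi-isomorphism (lemma~\ref{lem:weil}),
and so is $\C_Y\to\Omega$ (by~\ref{sec:BL} (d)).

\subsection{A resolution of the constant sheaf}
Let $\cR$ be the reduced two-sided bar construction, which computes
$\cH\otimes^L_\cW\Omega$:
$$
\textstyle \cR=\mathrm{Bar}(\cH,\cW,\Omega)
=\bigoplus_{k\geq0}\cH\otimes(\cW^{>0}[1])^{\otimes k}\otimes\Omega,
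$$
with its usual differential and its usual notation
$h[w_1|\cdots|w_k]\omega$. It lies in non-negative degrees and is a
left dg-module over $\cH$. The map $\Omega\to\cR$, $\omega\mapsto
1[\,]\omega$, factors as
$$
\Omega\to\mathrm{Bar}(\cW,\cW,\Omega)\to\mathrm{Bar}(\cH,\cW,\Omega).
$$
The first arrow is the standard homotopy equivalence. The second is a
quasi-isomorphism because $\varepsilon$ is one (filter by $k$). Hence
$\C_Y\to\cR$, $1\mapsto1[\,]1$, is a quasi-isomorphism.

Therefore the chain map $\cH\to\cR$, $h\mapsto h[\,]1$, defines
morphisms $c_n:\cH^n\to\C_Y[n]$ in $\D(Y)$. For sheaves $P,Q$ on a
subspace of $Y$, we define
$$
\varphi:\Hom(P,Q\otimes\cH^n)\to\Ext^n(P,Q),\qquad
\varphi(a)=(\id_Q\otimes c_n)\circ a .
$$
This map is natural in $P$ and commutes with restriction to smaller
subspaces.

\begin{lemma}\label{lem:fibre}
  If $P$ and $Q$ are local systems on a fibre $B_x$, then $\varphi$ is
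  bijective.
\end{lemma}
\begin{proof}
  The two composites $\cW\to\cH\to\cR$ and $\cW\to\Omega\to\cR$ are
  homotopic. Indeed they agree on $\cW^0$, and for $w\in\cW^{>0}$ we
  have
  $$
  d(1[w]1)+1[dw]1=\varepsilon(w)[\,]1-1[\,]\theta(w).
  $$
  Setting $N=P^\vee\otimes Q$, we get a commutative square
  $$
  \xymatrix@R=6mm{
    H^n\Gamma(B_x;N\otimes\cW_x)\ar[r]^\theta\ar[d]_\varepsilon &
    H^n\Gamma(B_x;N\otimes\Omega_x)\ar[d] \\
    \Gamma(B_x;N\otimes\cH^n_x)\ar[r] &
    H^n(B_x;N\otimes\cR|_{B_x}).}
  $$
  The last term is $H^n(B_x;N)=\Ext^n(P,Q)$ and the bottom arrow is
  $\varphi$. The right arrow is bijective by~\ref{sec:BL} (d). Let $V$
  be the representation of $\pi_1(B_x)=\tau_x$ given by $N$. The two
  remaining arrows come from~\eqref{eq:weil}, for $M=K_x$, by applying
  the exact functor $(V\otimes\cdot)^{\tau_x}$. They are bijective by
  lemma~\ref{lem:weil}.
\end{proof}

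\subsection{From extension classes to morphisms of sheaves}
\begin{lemma}\label{lem:lift}
  Let $L$ be an equivariant sheaf on $X$ with finite dimensional stalks
  and let $u\in\Ext^n(L,L)$. There is a unique morphism of sheaves
  $a:L\to L\otimes\cH^n$ on $Y$ such that
  $\varphi(a)|_{B_x}=u|_{B_x}$ for all $x\in C$.
\end{lemma}
\begin{proof}
  Each $L|_{B_x}$ is a local system. By lemma~\ref{lem:fibre} there is
  a unique morphism $a_x:L|_{B_x}\to(L\otimes\cH^n)|_{B_x}$ with
  $\varphi(a_x)=u|_{B_x}$. This determines $a$ on every stalk. We have
  to show that $a$ takes local sections to local sections, and we check
  this near a given fibre $B_x$.

  Let $P=r_x^{-1}(L|_{B_x})$, a local system on $Y_x$. It is
  equivariant, since $r_x$ comes from an equivariant map. For every
  $m$, letting $U$ run over the open neighbourhoods of $x$ in $U_x$, we
  have
  \begin{equation}\label{eq:basechange}
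    \varinjlim_U\Ext^m(P|_{\pi^{-1}(U)},L|_{\pi^{-1}(U)})\isoto
    \Ext^m(P|_{B_x},L|_{B_x}).
  \end{equation}
  Indeed these groups are the cohomology groups of the equivariant
  sheaf $P^\vee\otimes L$. By~\ref{sec:BL} (b) we may replace $E$ by one
  compact manifold $E_k$. Then $\pi$ is proper
  and~\eqref{eq:basechange} is proper base change.

  By~\eqref{eq:basechange} for $m=0$, the identity of $L|_{B_x}$
  extends to a morphism $\iota:P\to L$ over some $\pi^{-1}(U)$. On this
  open set we consider the composite
  $$
  b:\ P\xrightarrow{\ r_x^{-1}(a_x)\ }P\otimes r_x^{-1}\cH^n_x
  \xrightarrow{\ \iota\otimes\kappa_x\ }L\otimes\cH^n .
  $$
  Its restriction to $B_x$ is $a_x$, so $\varphi(b)$ and $u\circ\iota$
  agree on $B_x$. By~\eqref{eq:basechange} for $m=n$, we may shrink $U$
  so that $\varphi(b)=u\circ\iota$. For every $y\in U$ we then have
  $$
  \varphi(b|_{B_y})=u|_{B_y}\circ\iota|_{B_y}
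  =\varphi(a_y\circ\iota|_{B_y}),
  $$
  hence $b|_{B_y}=a_y\circ\iota|_{B_y}$ by lemma~\ref{lem:fibre}. Now,
  near a point of $B_x$, any local section of $L$ is of the form
  $\iota(t)$ for a local section $t$ of $P$. Its image by $a$ is the
  section $b(t)$.
\end{proof}

\subsection{Proof of proposition~\ref{prop:main}}
\label{sec:proofmain}
We set $A^n=\Hom(L,L\otimes\cH^n)$. Then $A=\bigoplus_nA^n$ is the
graded algebra of $\cH$-linear endomorphisms of $L\otimes\cH$. It
therefore acts by chain maps on
$$
(L\otimes\cH)\otimes_\cH\cR=L\otimes\cR ;
$$
no signs occur, since $\cH$ is even. Let $\eta:L\to L\otimes\cR$ be the
quasi-isomorphism induced by $\C_Y\to\cR$. The composite of $\eta$ with
the action of $a\in A^n$ is
$$
L\xrightarrow{\ a\ }L\otimes\cH^n\longrightarrow L\otimes\cR[n],
$$
which is $\eta[n]\circ\varphi(a)$ by the definition of $c_n$. So the
homomorphism of algebras
$A\to\Ext^\cdot(L\otimes\cR,L\otimes\cR)\simeq\E$ induced by the action
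is $\varphi$.

The uniqueness in lemma~\ref{lem:lift}, for $u=0$, shows that $\varphi$
is injective. For any $u\in\E^n$, the same lemma gives $a\in A^n$ such
that $u-\varphi(a)$ vanishes on every $K$-orbit. By hypothesis
$u=\varphi(a)$. Thus
\begin{equation}\label{eq:E}
  \textstyle\varphi:\bigoplus_n\Hom(L,L\otimes\cH^n)\isoto\E .
\end{equation}
The projectors $e_\alpha$ of $L$ belong to $A^0=\Hom(L,L)$, and
$\varphi(e_\alpha A)=\E_\alpha$. We conclude by
lemma~\ref{lem:devissage}, with $F_\alpha=L_\alpha\otimes\cR\simeq
L_\alpha$, and by~\ref{sec:BL} (a). \qed

\begin{example}
  Let $K=U(1)$ act on $X=\mathbf{P}^1$ by rotations, with
  $C=[0,\infty]$. Then $\cH^2=\C_{B_0}\oplus\C_{B_\infty}$. Up to a
  scalar, the Gysin class $\C_{\{0\}}\to\C_X[2]$ corresponds
  by~\eqref{eq:E} to the inclusion of the first summand. This shows how
  Gysin maps are represented without tubular neighbourhoods.
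\end{example}

\section{Symmetric varieties}
\label{sec:sym}
We return to the notations of the introduction and check the hypotheses
of proposition~\ref{prop:main}. The next statement contains all that we
use about symmetric varieties.

\begin{theorem}[\cite{DP83}, \cite{DP85}, \cite{BDP90}]\label{thm:BDP}
  Let $X$ be a smooth complete symmetric variety.
  \begin{itemize}
  \item[(i)] The complement of the open orbit is a divisor with simple
    normal crossings, with $G$-stable components $D_v$. The $G$-orbits
    are the strata that it defines.
  \item[(ii)] For $x\in X$, the stabiliser $G_x$ has a dense orbit in
    the normal space
    $T_xX/T_x(G\cdot x)=\bigoplus_{D_v\ni x}T_xX/T_xD_v$.
  \item[(iii)] There are a maximal compact subgroup $K\subset G$ and a
    closed subset $C\subset X$ satisfying assumptions~\ref{ass}.
  \end{itemize}
\end{theorem}

Statements (i) and (ii) say that $X$ is a regular embedding in the
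sense of~\cite{BDP90}. In (iii), $K$ is $\sigma$-stable and $C$ is the
closure in $X$ of the Weyl chamber $\exp(\mathfrak{a}^+)\cdot x_0$ of
the Cartan decomposition $G/G^\sigma=K\exp(\mathfrak{a}^+)\cdot x_0$.
It is a fundamental domain by~\cite{BDP90}, theorem~27. It is the union
of finitely many faces, on each of which $K_x$ is constant,
by~\cite{BDP90}, theorem~32 and corollary~35.

\subsection{Generators}
\begin{lemma}\label{lem:gen}
  The $L_\alpha$ are sheaves, and they generate $\D^b_{G,c}(X)$.
\end{lemma}
\begin{proof}
  Let $\alpha=(\cO,N)$. By theorem~\ref{thm:BDP} (i), $\ovl\cO$ is
  smooth and $\ovl\cO\setminus\cO$ is a divisor with simple normal
  crossings. The monodromy of $N$ factors through the finite group of
  components of a stabiliser. So $L_\alpha$ is a sheaf, by
  lemma~\ref{lem:IC}. By truncation and by filtering along the orbits,
  $\D^b_{G,c}(X)$ is generated by the extensions by zero of the local
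  systems $N$. Such an extension embeds in $L_\alpha$ with cokernel
  supported on $\ovl\cO\setminus\cO$. We conclude by induction on
  $\dim\cO$.
\end{proof}

\subsection{Restriction to the compact orbits}
\begin{proposition}\label{prop:detect}
  Let $u\in\E^n$. If the image of $u$ in $\D^b_K(K\cdot x)$ is zero for
  all $x\in X$, then $u=0$.
\end{proposition}
\begin{proof}
  We write $\Ext_G$, $\Ext_K$ for extensions in the equivariant
  categories.

  \smallskip

  1) Let $i:\cO\to X$ be the inclusion of a $G$-orbit. Every compact
  subgroup of $G$ is conjugate to a subgroup of $K$, so there is a point
  $x\in\cO$ such that $K_x$ is a maximal compact subgroup of $G_x$. For
  $G$-equivariant local systems $P,Q$ on $\cO$, \ref{sec:BL} (c) and the
  Chern--Weil isomorphism give
  \begin{equation}\label{eq:orbit}
    \Ext^\cdot_G(P,Q)\isoto\Ext^\cdot_K(P|_{K\cdot x},Q|_{K\cdot x})
    \simeq\bigl(\Hom(P_x,Q_x)\otimes S(\liek_x^*)\bigr)^{K_x},
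  \end{equation}
  as modules over $H^\cdot_G(\cO)\simeq S(\liek_x^*)^{K_x}$. In
  particular $u|_\cO=0$.

  \smallskip

  2) We claim that $i^!L_\beta\to i^{-1}L_\beta$ induces an injection
  \begin{equation}\label{eq:inj}
    \Ext^\cdot_G(P,i^!L_\beta)\hookrightarrow
    \Ext^\cdot_G(P,i^{-1}L_\beta)
  \end{equation}
  for every $\beta$. Let $Z$ be the orbit closure which supports
  $L_\beta$. Both sides vanish unless $\cO\subset Z$. In that case, let
  $d$ be the complex codimension of $\cO$ in $Z$. By lemma~\ref{lem:IC}
  and the Thom isomorphism, $i^!L_\beta\simeq i^{-1}L_\beta[-2d]$, and
  our map is the multiplication by the equivariant Euler class $e$ of
  the normal bundle of $\cO$ in $Z$.

  Let $\chi_v$ be the character by which $G_x$ acts on $T_xX/T_xD_v$. Up
  to a non-zero scalar, $e\in S(\liek_x^*)$ is the product of the linear
  forms $d\chi_v|_{\liek_x}$, over the $v$ such that $D_v$ contains
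  $\cO$ but not $Z$. By theorem~\ref{thm:BDP} (ii), $\chi_v$ is
  non-trivial on $G_x^0$. It is trivial on the unipotent radical, and
  $K_x^0$ is Zariski dense in a Levi subgroup of $G_x^0$. Hence
  $d\chi_v|_{\liek_x}\neq0$, and $e\neq0$. Since $S(\liek_x^*)$ is a
  domain, the claim follows from~\eqref{eq:orbit}.

  \smallskip

  3) We show that $u|_V=0$ for every $G$-stable open subset
  $V\subset X$, by induction on the number of orbits in $V$. Let $\cO$
  be an orbit which is closed in $V$. We have the exact sequence
  $$
  \Ext^n_G(i^{-1}L,i^!L)\to\Ext^n_G(L|_V,L|_V)\to
  \Ext^n_G(L|_{V\setminus\cO},L|_{V\setminus\cO}).
  $$
  By induction, $u|_V$ comes from a class $u'$ in the first group. The
  image of $u'$ in $\Ext^n_G(i^{-1}L,i^{-1}L)$ is $u|_\cO$, which is
  zero by 1). So $u'=0$ by~\eqref{eq:inj}.
\end{proof}

\section{Proof of theorem~\ref{thm}}
\label{sec:proof}
We choose $K$ and $C$ as in theorem~\ref{thm:BDP} (iii).
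By~\ref{sec:BL} (c) and lemma~\ref{lem:gen}, restriction from $G$ to
$K$ identifies $\D^b_{G,c}(X)$ with
$\D^b_K(X)\langle L_\alpha\rangle$. In particular it does not change
$\E$ or the $\E_\alpha$. The $L_\alpha$ are equivariant sheaves with
finite dimensional stalks, and proposition~\ref{prop:detect} is the
remaining hypothesis of proposition~\ref{prop:main}. We obtain
$$
\D_\E\langle\E_\alpha\rangle\simeq\D^b_K(X)\langle L_\alpha\rangle
\simeq\D^b_{G,c}(X),
$$
with $\E_\alpha$ corresponding to $L_\alpha$. \qed

\begin{remark}
  Our normalisation of the $L_\alpha$ is that of~\cite{G05}. The theorem
  also holds for arbitrary shifts $L_\alpha[n_\alpha]$, for instance for
  the simple perverse sheaves. It suffices to shift the summands
  $L_\alpha\otimes\cR$ and to regrade the spaces $e_\beta Ae_\alpha$
  accordingly before applying lemma~\ref{lem:devissage}.
\end{remark}

\end{document}
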